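\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tPP}{\widetilde{\mathbb{P}}}
\newcommand{\tEE}{\widetilde{\mathbb{E}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gep}{\varepsilon}
\DeclareMathOperator{\ext}{ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}

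\title[Disorder relevance for lattice trees]{Disorder relevance for lattice trees\\ below the upper critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nearest-neighbour lattice trees on $\Z^d$ in an i.i.d.\ site or bond environment. For $2\le d\le 7$ we prove that every non-degenerate disorder, however weak, makes the quenched growth constant strictly smaller than the annealed one. This is the whole range of dimensions in which the Harris criterion predicts that disorder is relevant for branched polymers. The planar case is due to Lacoin. We make no assumption on critical exponents. A change of measure shows that equality of the two constants would produce many trees with a small two-replica overlap, and an entropy argument, based on cutting and grafting, rules this out below dimension eight.
\end{abstract}

\maketitle

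\section{Introduction and main results}

Lattice trees are the standard lattice model for a branched polymer in a good solvent; see \cite{Sla06} for an introduction. A \emph{lattice tree} is a finite connected subgraph of the nearest-neighbour lattice $\Z^d$, $d\ge2$, that has no cycle. We write $|T|$ for the number of vertices of a tree $T$ and $[T]$ for its class modulo translations. Let $t_N$ be the number of classes with $N$ vertices. Concatenation gives $t_{N+M}\ge t_Nt_M$, and hence (see \cite{Kle81})
\begin{equation}\label{eq:lambda}
\lambda\coloneqq\lim_{N\to\infty}t_N^{1/N}\in(1,\infty),\qquad t_N\le\lambda^N\quad\text{for all }N\ge1 .
\end{equation}

We place the trees in a random medium.

\begin{assumption}\label{ass}
The environment $(\omega_i)$ is indexed either by the sites or by the edges of $\Z^d$. Under its law $\PP$, the $\omega_i$ are i.i.d., non-negative, of mean $1$, and not a.s.\ constant.
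\end{assumption}

The weight of a tree and the partition function are
\[
\omega(T)\coloneqq\prod_{i\in T}\omega_i,\qquad Z_N\coloneqq\sum_{T\ni0,\ |T|=N}\omega(T).
\]
For example, $\omega_i=e^{\beta\xi_i}/\EE[e^{\beta\xi_i}]$ gives a polymer in a random potential $\xi$. With $\omega_i=p^{-1}\ind_{\{i\text{ open}\}}$, the partition function counts, up to a deterministic factor, the trees in a percolation cluster. Since $\EE[Z_N]=Nt_N$, Markov's inequality and the Borel--Cantelli lemma give the \emph{annealed bound}
\begin{equation}\label{eq:annealed}
\limsup_{N\to\infty}Z_N^{1/N}\le\lambda\qquad\PP\text{-a.s.}
\end{equation}
The left-hand side is the \emph{quenched growth constant}. We say that disorder is \emph{relevant} if \eqref{eq:annealed} is strict for arbitrarily weak disorder.

\subsection{The Harris criterion for branched polymers}

\subsubsection{Predictions and earlier results}

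If a polymer with $N$ monomers has diameter $N^\nu$, two independent copies should share about $N^{2-d\nu}$ sites at that scale. The Harris criterion \cite{Har74} accordingly predicts that disorder is relevant when $d\nu<2$; see \cite{CK81,LDM91} for linear polymers. For lattice trees one expects $\nu\approx0.64$, $\nu=\frac12$ and $\nu=\frac5{12}$ in dimensions $2$, $3$ and $4$, with $d\nu<2$ exactly when $d\le7$, and $\nu=\frac14$ from the upper critical dimension $8$ onwards \cite{LI79,PS81,HNG05}. Mean-field behaviour has been proved in high dimensions, and for spread-out models when $d>8$; see \cite{HS90,FH21,DMPS26}. The low-dimensional values of $\nu$ are conjectural.

In the plane, Lacoin proved disorder relevance without knowing any exponent.

\begin{theoremalpha}[\cite{Lac14a}]
For supercritical bond percolation on $\Z^2$ with $p<1$, the inequality \eqref{eq:annealed} is strict.
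\end{theoremalpha}

The proof in \cite{Lac14a} is written for the self-avoiding walk, and the same paper explains the extension to lattice trees and to other environments. It works because two planar connected sets always have a logarithmically large overlap, which is false for $d\ge3$. For walks in higher dimensions, \cite{Lac14a} proves that $Z_N/\EE[Z_N]\to0$ under the unproved hypothesis $d\nu<2$, and \cite{Lac14b} proves a strict inequality when $d$ is large and the disorder is strong. We know of no published result on weak disorder for lattice trees when $d\ge3$.

\subsubsection{Relevance in all dimensions below eight}

Our main result confirms the prediction in its whole range.

\begin{theorem}\label{thm:main}
Let $2\le d\le7$ and let Assumption~\ref{ass} hold. There is a deterministic $\lambda'<\lambda$ such that
\begin{equation}\label{eq:gap}
\limsup_{N\to\infty}Z_N^{1/N}\le\lambda'\qquad\PP\text{-a.s.}
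\end{equation}
\end{theorem}

In particular, for site or bond percolation on $\Z^d$ with $d\le7$ and any $p<1$, the number of open $N$-vertex trees containing the origin is a.s.\ exponentially smaller than its expectation.

\subsection{Trees with a small overlap}

Theorem~\ref{thm:main} rests on a statement in which there is no disorder. Let $H$ denote Shannon entropy, and let $\bP,\bE$ refer to random trees. The \emph{free energy} of a random tree $T$ of bounded size is
\[
\Phi(T)\coloneqq H([T])-\bE|T|\,\log\lambda .
\]
For $V:\Z^d\to[0,\infty)$ and $S\subset\Z^d$, set $V(S)\coloneqq\sum_{x\in S}V(x)$. In such expressions a tree stands for its vertex set. Define
\[
\cV\coloneqq\{V\ge0:\ \|V\|_2\le1\},\qquad
\cV_n\coloneqq\{V\in\cV:\ \|V\|_\infty\le(\log n)^{-2/3}\}.
\]

\begin{definition}
A sequence of random lattice trees $(T_n)$, indexed by an infinite set of integers, is \emph{admissible} if there is a constant $C$ such that:
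\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $n/C\le|T_n|\le Cn$ almost surely;
\item\label{A2} $\bE\big[\sup_{w\in\Z^d}V(T_n+w)\big]\le C\sqrt{\log n}$ for all $V\in\cV$;
\item\label{A3} $\sup_{V\in\cV_n}\bE\big[\sum_{x,y\in T_n}V(y-x)\big]=o\big(n\sqrt{\log n}\big)$.
\end{enumerate}
\end{definition}

These conditions concern only the law of $[T_n]$. By duality, \ref{A2} implies that two independent rooted copies share $O(\log n)$ sites on average, however the roots are chosen. Condition \ref{A3} improves this to $o(\log n)$ for uniform roots, after a small random shift.

\begin{theorem}\label{thm:key}
Let $2\le d\le7$. Every admissible sequence satisfies $\Phi(T_n)/\log n\to-\infty$.
\end{theorem}

\subsection{Further comments}

\subsubsection{On the proofs}

In Section~\ref{sec:main} we show that if \eqref{eq:gap} fails, then some admissible sequence has $\Phi(T_n)\ge-2\log n-C$. We look for the trace that a tree leaves in the size-biased environment, using linear and quadratic statistics. Size-biasing was applied to polymers in \cite{Bir04,Lac14b}, and quadratic changes of measure go back to \cite{GLT10,Lac10}. As in \cite{BCT25,BC26}, we control a polynomial statistic under the size-biased law through its mean and variance. The covering argument in Lemma~\ref{lem:test} is the one used for greedy lattice animals \cite{CGGK93}.

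For Theorem~\ref{thm:key}, we take an admissible sequence of almost maximal free energy. Because overlaps are small, its trees can be cut and grafted onto each other at a cost $o(\log n)$, and the result is again admissible. Near-maximality then forces two mean-field inequalities. A typical path in the tree has length at most about $n^{1/2}$, and its length is at least about the square of its displacement. By \ref{A2} the displacement is at least about $n^{2/d}$. Hence $4/d\le1/2$, that is, $d\ge8$.

Our use of the chain rule across scales is related to local entropy averages \cite{HS12}. The appendix uses a many-to-many counting argument of the kind found in pattern theorems \cite{Mad99}, with trees encoded by arrows as in \cite{Wil96}.

\subsubsection{What is left open}

We do not treat the marginal dimension $d=8$, where the two inequalities above are compatible. The proof is by contradiction and gives no bound on $\lambda-\lambda'$. It also uses the absence of cycles, so it does not cover lattice animals.

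\section{Some preliminaries: entropy and size-biasing}

We write $B_r\coloneqq[-r,r]^d\cap\Z^d$. The constants $c,C>0$ may change from line to line. They may depend on $d$, on the law of the environment, and on the admissible sequence under consideration.

\subsection{Entropy}

For a set $\mathcal B$ of classes of trees, let $w(\mathcal B)\coloneqq\sum_{[T]\in\mathcal B}\lambda^{-|T|}$. By Jensen's inequality, $\Phi(T)\le\log w(\mathcal B)$ if $[T]\in\mathcal B$ a.s. Suppose that $|T|\le M$. Using \eqref{eq:lambda}, and conditioning on whether $[T]\in\mathcal B$, we get
\begin{equation}\label{eq:gibbs}
\Phi(T)\le\log M,\qquad \Phi(T)\le\log(2M)+\bP([T]\in\mathcal B)\log w(\mathcal B).
\end{equation}
We use Fano's inequality in the following form. Suppose that, given $Y$, the variable $X$ takes at most $M$ values, and that outside an event of probability $q$ it lies in a set of $m$ values determined by $Y$. Then
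\begin{equation}\label{eq:fano}
H(X\mid Y)\le\log(2m)+q\log M .
\end{equation}
We also use Pinsker's inequality: relative entropy is at least twice the squared total variation distance. See \cite{CT06} for these facts.

\subsection{The size-biased environment}

For a tree $T$ with $|T|\ge2$, define the probability measure $\tPP_T(\cdot)\coloneqq\EE[\omega(T)\ind_{(\cdot)}]$. Set
\[
\eta_i\coloneqq\ind_{\{\omega_i>1\}}-\PP(\omega_i>1),\qquad b\coloneqq\EE[(\omega_i-1)_+]>0 .
\]
The $\eta_i$ are bounded by $1$ and are independent under both $\PP$ and $\tPP_T$. They are centred under $\PP$, while $\tEE_T[\eta_i]=b\ind_{\{i\in T\}}$. Let $Y_x\coloneqq\eta_x$ for site disorder, and $Y_x\coloneqq\sum_{i\ni x}\eta_i$ for bond disorder. In both cases the map $\eta\mapsto Y$ is bounded on $\ell^2$, and
\begin{equation}\label{eq:mean}
\tEE_T[Y_x]\ge b\,\ind_{\{x\in T\}} .
\end{equation}

Besides the inequalities of Hoeffding and McDiarmid \cite{BLM13}, we need the Hanson--Wright inequality \cite[Thm.~1.1]{RV13}. For a finite matrix $a$ with zero diagonal and $t>0$, it gives
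\begin{equation}\label{eq:HW}
\PP\Big(\sum_{i,j}a_{ij}\eta_i\eta_j>t\Big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\|a\|_{\rm HS}^2},\frac t{\|a\|_{\rm op}}\Big\}\Big).
\end{equation}

\section{Proof of the main theorem}\label{sec:main}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:key} and the next proposition, which we prove in this section.

\begin{proposition}\label{prop:nogap}
Let $d\ge2$, and suppose that \eqref{eq:gap} holds for no $\lambda'<\lambda$. Then there is an admissible sequence with $\Phi(T_n)\ge-2\log n-C$.
\end{proposition}

\subsection{The change of measure: local tests}

A \emph{test of range} $R\ge1$ is an event $E$ determined by $(Y_x)_{x\in B_R}$. There are finitely many tests of each range. Write $E_x$ for the translate of $E$ by $x$. A vertex $x\in T$ is \emph{flagged} if $\tPP_T(E_x)\ge\frac12$. The tree $T$ \emph{fails} the test if more than $\delta|T|$ of its vertices are flagged, where
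\[
\delta\coloneqq C_0R^d\,\PP(E)^{1/d}.
\]

\begin{lemma}\label{lem:test}
There is $C_0=C_0(d)$ with the following property. For every test $E$, there is $\lambda_E<\lambda$ such that the contribution $Z_N^E$ to $Z_N$ of the trees that fail $E$ satisfies $\limsup_N(Z_N^E)^{1/N}\le\lambda_E$ a.s.
\end{lemma}

\begin{proof}
If $\PP(E)=0$, no tree fails. Otherwise let $q\coloneqq\PP(E)$, $\ell\coloneqq\lceil q^{-1/d}\rceil$ and $N\ge\ell$. Set $\Gamma(S)\coloneqq\sum_{x\in S}\ind_{E_x}$. Let $\Omega_N$ be the event that $\Gamma(T)\le\delta N/4$ for all trees $T\ni0$ with $N$ vertices.

Such a tree is the range of a walk from $0$ with fewer than $2N$ steps. Sample this walk every $\ell$ steps and round to $\ell\Z^d$. The boxes of radius $2\ell$ around the resulting points cover $T$. So $T$ lies in one of at most $e^{CN/\ell}$ deterministic sets $\Lambda$, each with $|\Lambda|\le CN\ell^{d-1}$.

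Split $\Lambda$ into its $m\coloneqq(2R+2)^d$ residue classes modulo $2R+2$. Within one class the events $E_x$ are independent, so H\"older's inequality gives $\EE[e^{\Gamma(\Lambda)/m}]\le e^{2q|\Lambda|}$. Hence
\[
\PP(\Omega_N^c)\le\exp\big(Cq^{1/d}N-\delta N/(4m)\big),
\]
with $C=C(d)$. This is summable if $C_0$ is large.

If $T$ fails $E$, then $\tEE_T[\Gamma(T)]\ge\delta N/2$. The variable $\Gamma(T)$ depends on at most $CR^dN$ of the $\eta_i$, and each of them changes it by at most $CR^d$. McDiarmid's inequality gives $\tPP_T(\Omega_N)\le e^{-c_EN}$ for some $c_E>0$. Therefore $\EE[Z_N^E\ind_{\Omega_N}]\le N\lambda^Ne^{-c_EN}$, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

From now on in this section, assume the hypothesis of Proposition~\ref{prop:nogap}. For each $k$, the number of classes of $N$-vertex trees that fail no test of range at most $k$ has upper growth rate $\lambda$. Otherwise Lemma~\ref{lem:test} and the annealed bound for these trees would give \eqref{eq:gap}. So there are $N_k\to\infty$ and sets $\mathcal G_k$ of classes of $N_k$-vertex trees, failing no test of range at most $k$, such that
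\begin{equation}\label{eq:Gk}
N_k^{-1}\log|\mathcal G_k|\to\log\lambda .
\end{equation}

Choose a uniform element of $\mathcal G_k$ and put a uniform vertex at the origin. Along a subsequence, the vertex set converges in law in $\{0,1\}^{\Z^d}$ to a random set $S$, whose law we call $\mu$. Two properties pass to the limit. Here ``local'' means depending on finitely many sites.

First, re-rooting a finite tree gives the mass transport identity (cf.\ \cite{AL07}): for local $f$,
\begin{equation}\label{eq:MT}
\mu\big[\ind_{\{x\in S\}}f(S-x)\big]=\mu\big[\ind_{\{-x\in S\}}f(S)\big].
\end{equation}
Second, let $\mathcal E$ be a local event, and let $E$ be a test of range $R$ such that $\tPP_T(E)\ge\frac12$ for every tree $T$ whose vertex set is in $\mathcal E$. Then
\begin{equation}\label{eq:undetectable}
\mu(\mathcal E)\le C_0R^d\,\PP(E)^{1/d}.
\end{equation}

\subsection{Linear and quadratic statistics}

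Let $\cV_n'$ be the set of elements of $\cV_n$ supported in $B_{n^2}$.

\begin{lemma}\label{lem:stat}
There is a constant $C_1$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $R\ge2$ and $V\in\cV$ is supported in $B_R$, then $\mu\big(V(S)>C_1\sqrt{\log R}\big)\le C_0R^{-4d}$. In particular, $\mu[V(S)^2]\le C\log R$.
\item If $V\in\cV$ has finite support and $n\ge n_0(V)$, then $\mu[V(S)W(S)]\le C\sqrt{\log n}$ for all $W\in\cV'_n$. The constant $C$ does not depend on $V$.
\item $\sup_{W\in\cV_n'}\mu[W(S)]=o(\sqrt{\log n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Sigma\coloneqq\sum_xV(x)Y_x$, $t\coloneqq\frac12bC_1\sqrt{\log R}$ and $E\coloneqq\{\Sigma>t\}$. Hoeffding's inequality gives $\PP(E)\le e^{-ct^2}$. If $V(T)>C_1\sqrt{\log R}$, then $\tEE_T[\Sigma]>2t$ by \eqref{eq:mean}, so also $\tPP_T(E^c)\le e^{-ct^2}$. Take $C_1$ large and apply \eqref{eq:undetectable}. The moment bound follows because $V(S)^2\le|B_R|$.

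\smallskip
(ii) The restriction of $V$ to $B_1$ contributes at most $3^d\mu[W(S)]\le C\sqrt{\log n}$, by (i). So we may assume that $V$ vanishes on $B_1$. Define
\[
F(S)\coloneqq\sum_{x,y\in S}W(-x)V(y-x),\qquad\Sigma\coloneqq\sum_{x,y\in\Z^d}W(-x)V(y-x)Y_xY_y .
\]
By \eqref{eq:MT}, $\mu[F]=\mu[V(S)W(S)]$. We have $\Sigma=\sum_{i,j}a_{ij}\eta_i\eta_j$, where $a$ is non-negative, has zero diagonal, and satisfies
\[
\|a\|_{\rm HS}\le C,\qquad\|a\|_{\rm op}\le C\|W\|_\infty\|V\|_1\le C\|V\|_1(\log n)^{-2/3}.
\]
Moreover, its vectors of row sums and of column sums have $\ell^2$-norm at most $C\|V\|_1$.

Let $t\coloneqq\frac12b^2C_2\sqrt{\log n}$ and $E\coloneqq\{\Sigma>t\}$. For large $n$ this is a test of range $2n^2$, and \eqref{eq:HW} gives $\PP(E)\le2e^{-ct^2}$. Under $\tPP_T$ the mean of $\Sigma$ is at least $b^2F(T)$. Expanding $\Sigma$ in the centred variables $\eta_i-\tEE_T[\eta_i]$ shows that its variance is at most $C(1+\|V\|_1^2)$. By Chebyshev's inequality, $\tPP_T(E)\ge\frac12$ if $F(T)>C_2\sqrt{\log n}$ and $n$ is large.

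For $C_2$ large, independent of $V$, \eqref{eq:undetectable} now gives $\mu(F>C_2\sqrt{\log n})\le n^{-2d}$. Since $F\le Cn^d\|V\|_1$, the claim follows.

\smallskip
(iii) Suppose not. Then there are $n_i\to\infty$ and $W_i\in\cV'_{n_i}$ such that $f_i\coloneqq W_i(S)/\sqrt{\log n_i}$ satisfies $\mu[f_i]\ge c$. By (i), $\mu[f_i^2]\le C$. After extracting a subsequence, (ii) gives $\mu[f_if_j]\le C/\sqrt{\log n_i}$ for all $i<j$. So $\frac1m\sum_{i\le m}f_i\to0$ in $L^2(\mu)$, which contradicts $\mu[f_i]\ge c$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nogap}}

Fix a large $n$. Any tree with at least $n$ vertices can be partitioned into subtrees, called \emph{pieces}, with between $n$ and $(2d+1)n$ vertices. Indeed, root the tree, repeatedly remove a minimal subtree of descendants with at least $n$ vertices, and merge what finally remains with the last piece. Fix such a partition for each element of $\mathcal G_k$.

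Let $P_1,\dots,P_M$ be the classes of the pieces of a uniform element of $\mathcal G_k$, listed in depth-first order. Define a law on classes by
\[
\pi_k(P)\coloneqq\bE\big[\#\{i:P_i=P\}\big]/\bE[M].
\]
Its mean size is $N_k/\bE[M]$. Let $T_n$ have as its law a subsequential limit of $\pi_k$ as $k\to\infty$. Then \ref{A1} holds.

\smallskip
\emph{Free energy.} Given the list $P_1,\dots,P_M$, the tree is determined by a plane tree with $M$ vertices and by the $M-1$ connecting edges. This leaves at most $(Cn^2)^M$ possibilities. Hence the function $(2Cn^2)^{-M}\prod_i\pi_k(P_i)$ has total mass at most $1$ on $\mathcal G_k$. By Jensen's inequality,
\[
\log|\mathcal G_k|\le\bE[M]\big(H(\pi_k)+\log(2Cn^2)\big).
\]
Divide by $\bE[M]$ and use \eqref{eq:Gk} to get $\Phi(T_n)\ge-\log(2Cn^2)$.

\smallskip
\emph{Overlap conditions.} Each piece is a subset of the whole tree. So for every increasing local $f\ge0$,
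\begin{equation}\label{eq:dom}
\bE\Big[\sum_{x\in T_n}f(T_n-x)\Big]\le(2d+1)n\,\mu[f].
\end{equation}
Since $T_n-x\subset B_{n^2}$ for $x\in T_n$, condition \ref{A3} follows from Lemma~\ref{lem:stat}(iii).

For \ref{A2}, let $V\in\cV$ and $V_w\coloneqq V(\cdot+w)\ind_{B_{n^2}}$. For any $x\in T_n$, the supremum in \ref{A2} equals $\sup_wV_w(T_n-x)$. If $\|V_w\|_2^2\le1/n$, then $V_w(T_n-x)\le C$. There are at most $n|B_{n^2}|$ other values of $w$. By \eqref{eq:dom}, Lemma~\ref{lem:stat}(i) and a union bound, the supremum exceeds $C\sqrt{\log n}$ with probability at most $Cn^{1-6d}$. It is always at most $C\sqrt n$, so \ref{A2} follows.\qed

\section{Strategy and main steps of the proof of Theorem~\ref{thm:key}}\label{sec:strategy}

When $d=2$ there is no admissible sequence. Indeed, let $V(y)\coloneqq c/(|y|_\infty\sqrt{\log n})$ for $\log n\le|y|_\infty\le n^{1/3}$, and $V(y)\coloneqq0$ otherwise. Then $V\in\cV_n$ if $c$ is small. A tree with at least $n/C$ vertices meets every $\ell^\infty$-sphere of integer radius at most $n^{1/3}$ around each of its vertices $x$. So $V(T_n-x)\ge c\sqrt{\log n}$, and \ref{A3} fails.

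In the rest of the paper, $d\ge3$.

\subsection{An almost optimal sequence and its backbone}

Suppose that the conclusion of Theorem~\ref{thm:key} is false. Let $\phi$ be the supremum of $\limsup_n\Phi(T_n)/\log n$ over all admissible sequences. Then $-\infty<\phi\le1$, by \eqref{eq:gibbs}. Fix $\gep\in(0,1)$ and an admissible sequence with $\Phi(T_n)\ge(\phi-\gep)\log n$ for all $n$ in its index set. We drop the index $n$ and take all limits along this set. Every admissible $T'$ then satisfies
\begin{equation}\label{eq:opt}
\Phi(T')\le\Phi(T)+(\gep+o(1))\log n .
\end{equation}

Place $T$ so that a uniformly chosen vertex is at the origin. Then
\begin{equation}\label{eq:root}
H(T)=H([T])+\log n+O(1).
\end{equation}
Let $x_*$ be a centroid of $T$, that is, a vertex whose removal leaves components of size at most $|T|/2$. We choose it by a translation-covariant rule. The \emph{backbone} is the path $\gamma=(\gamma_0,\dots,\gamma_h)$ from $0$ to $x_*$ in $T$. Applying \ref{A2} to the normalised indicator of $B_r$ gives
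\begin{equation}\label{eq:far}
\bP(x_*\in B_r)\le Cn^{-1}r^{d/2}\sqrt{\log n},\qquad r\ge1 .
\end{equation}

We prove two opposite estimates on the length $h$.

\begin{proposition}[The backbone is short]\label{prop:short}
We have $\bE\log(h+1)\le(\frac12+\gep+o(1))\log n$.
\end{proposition}

\begin{proposition}[The backbone is long]\label{prop:long}
For every $\kappa>0$ there is $\gep_0(\kappa,d)>0$ such that, if $\gep\le\gep_0$, then $\bE\log(h+1)\ge(\frac4d-\kappa-o(1))\log n$.
\end{proposition}

If $d\le7$, then $4/d>1/2$, so the two propositions contradict each other for small $\kappa$ and $\gep$. This proves Theorem~\ref{thm:key}. Both are deduced in Section~\ref{sec:backbone} from the two operations that we now describe.

\subsection{Cutting}

For $v\in\gamma$, let $D_v$ be the subtree formed by $v$ and by the component of $0$ in $T\setminus\{v\}$, with $D_0\coloneqq\{0\}$.

\begin{lemma}[Cutting]\label{lem:cut}
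Let $v$ be a random vertex of $\gamma$, and let $I,\rho$ be finitely valued random variables with $\rho$ independent of $T$. Then
\[
H(D_v,v,I\mid\rho)-\bE|D_v|\log\lambda\ \ge\ H(I\mid T,\rho)-(\gep+o(1))\log n .
\]
\end{lemma}

\subsection{Grafting}\label{sec:graft}

For $q\in\Z^d$, the \emph{cell} $q$ is the cube $2q+\{0,1\}^d$. We write $\bar x$ for the cell containing $x$, and $\bar S$ for the set of cells that meet $S$. The \emph{trace} of a path is the sequence of its cells. Traces are compared up to consecutive repetitions.

Let $\pi=(\pi_t)$ be a path and $\cZ$ a set of cells. The \emph{$\cZ$-reduction} of $\pi[0,s]$ is the following partial loop erasure. Start at time $s$. If the current cell is in $\cZ$, jump to the first time at which $\pi$ visits that cell. Then decrease the time by one, and repeat until time $0$ is reached. The reduction is the sequence of cells seen at the times encountered, listed in increasing order of time.

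A time $t$ is \emph{safe} for $\pi$ if no cell of $\cZ$ is visited both at a time $<t$ and at a time $\ge t$. No jump can pass over a safe time. Thus every safe time $t\le s$ is retained in the reduction of $\pi[0,s]$.

Set
\[
r_0\coloneqq\lceil(\log n)^8\rceil,\qquad\ell\coloneqq\lceil(\log n)^{1/2}\rceil .
\]
A graft uses the following data. First, a random time $t_*\ge0$ and a random set $\Pi$ of at most $C\log n$ times. With $i_*$ uniform in $\{0,\dots,r_0-1\}$, put
\[
\theta\coloneqq(t_*+i_*)\wedge h,\qquad v\coloneqq\gamma_\theta,\qquad p\coloneqq\bar v .
\]
Second, a subtree $D\subset T$ with a marked vertex $y$ and a path $\gamma^+$, of one of two types.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $D=D_v$, $y=v$ and $\gamma^+=\gamma$.
\item\label{G2} $D=T$, and $y$ is a random vertex such that the path $\gamma^+$ from $0$ to $y$ extends $\gamma$.
\end{enumerate}
We require $i_*$ to be independent of $(T,t_*,\Pi,\gamma^+)$. Third, independently of all this, a copy $\tilde T$ of $T$, a random subtree $U\subset\tilde T$ containing $0$, and a random vertex $z\in U$. In case \ref{G1} we require $U=\tilde T$. Finally, $\zeta$ is uniform in $B_\ell$ and $\sigma$ is a uniform sign; they are independent of each other and of everything else.

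\begin{lemma}[Grafting]\label{lem:graft}
There are a lattice tree $T'\ni0$, vertices $y',z'\in T'$ and a set of cells $\cZ$, all functions of $(D,v,y,U,z,\zeta,\sigma)$, with the following properties. Safety refers to $\gamma^+$ and $\cZ$.
\begin{enumerate}[label=(\alph*)]
\item $T'$ is admissible, $\bE|T'|=\bE|D|+\bE|U|+o(\log n)$, and
\[
H(D,v,y,U,z\mid T',y',z',p)=o(\log n).
\]
In case \ref{G1}, $y'=2p$.
\item The trace of the path from $0$ to $z'$ in $T'$ is the $\cZ$-reduction of $\gamma[0,\theta]$, followed by $p+\sigma W$. Here $W$ is a path starting at $0$ that does not depend on $\sigma$.
\item In case \ref{G2}, if $t\le\theta$ is safe, then the branch point of $0,y',z'$ in $T'$ lies in a cell visited by $\gamma[t,\theta]$.
\item With probability $1-o(1)$, either $t_*+r_0>h$, or all times in $\Pi$ are safe for both values of $\sigma$.
\end{enumerate}
\end{lemma}

Lemmas~\ref{lem:cut} and~\ref{lem:graft} are proved in Section~\ref{sec:surgery}.

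\section{Proof of the backbone estimates}\label{sec:backbone}

\subsection{Proof of Proposition~\ref{prop:short}}

We graft a branch at a random place on the backbone. This place can be recovered as a branch point, so the entropy of its choice is gained.

Write $\mathsf h\coloneqq\bE\log(h+1)$. We use a graft of type \ref{G2}. Given $T$, let $t_*$ be uniform in $\{0,\dots,h\}$ and set $\Pi\coloneqq\{t_*\}$. Independently, let $y$ be uniform among the vertices whose path to $0$ contains $x_*$. There are at least $|T|/2$ of them. Since $(T,v)$ determines $t_*$ up to $r_0$ choices, \eqref{eq:root} gives
\begin{equation}\label{eq:short1}
H(T,v,y)-\bE|T|\log\lambda\ge\Phi(T)+2\log n+\mathsf h-o(\log n).
\end{equation}
Let $(U,z)$ be an independent copy of $(D_u,u)$, where $u$ is uniform on $\gamma$. Lemma~\ref{lem:cut} with $I=u$ gives
\begin{equation}\label{eq:short2}
H(U,z)-\bE|U|\log\lambda\ge\mathsf h-(\gep+o(1))\log n .
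\end{equation}

By \eqref{eq:far}, $h/r_0\to\infty$ in probability, so $\bP(t_*+r_0>h)\to0$. By parts (c) and (d) of Lemma~\ref{lem:graft}, with probability $1-o(1)$ the cell $p$ is within distance $r_0$ of the cell of the branch point of $0,y',z'$. Hence $H(p\mid T',y',z')=o(\log n)$, by \eqref{eq:fano}. Part (a) now yields
\[
H(T,v,y)+H(U,z)\le H(T',y',z')+o(\log n)\le H([T'])+3\log n+o(\log n).
\]
Subtract $\bE|T'|\log\lambda$ and use \eqref{eq:short1} and \eqref{eq:short2}. This gives
\[
\Phi(T)+2\log n+2\mathsf h\le\Phi(T')+(3+\gep+o(1))\log n .
\]
By \eqref{eq:opt}, $2\mathsf h\le(1+2\gep+o(1))\log n$.\qed

\subsection{Proof of Proposition~\ref{prop:long}}

We select a point of the backbone by a random code with one digit per scale, and we replace everything beyond it by an independent tree with a random orientation. By \eqref{eq:opt}, the new tree reveals almost nothing about the code. The new path has no drift at the selected point. So at most scales it has almost no drift at the other candidate points either, and it is at most diffusive there.

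Fix $\alpha\in(0,1/d)$ and a large integer $A$. Set
\[
K\coloneqq\lfloor A^{2-\alpha}\rfloor,\qquad r_j\coloneqq r_0A^j,\qquad L\coloneqq\max\{j:\ r_j\le n^{2/d-\alpha}\}.
\]
Thus $L\log A\sim(\frac2d-\alpha)\log n$. In this proof, $C_d$ depends only on $d$, and $C_A$ only on $d,\alpha,A$. In particular they do not depend on $\gep$ or on the sequence. All $o(1)$ terms are uniform in the scale $j$.

\subsubsection{The code}

The \emph{extent} $\ext(S)$ of a finite set $S\subset\Z^d$ is the sum of the $d$ side lengths of its bounding box. Along a path it grows by $0$ or $1$ at each step, and it is subadditive under concatenation. Let $X_t\coloneqq\bar\gamma_t$, continued after time $h$ along a straight ray. Define
\[
\tau(s,r)\coloneqq\min\{t\ge s:\ \ext X[s,t]=r\}.
\]
For $0\le j<L$ and $0\le i<K$, take $\rho_{j,i}$ uniform in $\{r_j+1,\dots,2r_j\}$ and $I_j$ uniform in $\{0,\dots,K-1\}$. All these variables are independent of each other and of $T$. Write $\rho$ and $I$ for the two families, and $I_{>j}\coloneqq(I_k)_{k>j}$. Starting from $s_L\coloneqq0$, define for $j=L-1,\dots,0$
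\[
s_{j,0}\coloneqq s_{j+1},\qquad s_{j,i+1}\coloneqq\tau(s_{j,i},\rho_{j,i}),\qquad s_j\coloneqq s_{j,I_j}.
\]
So we make $I_j$ steps at scale $r_j$ and then pass to the next smaller scale. The rescaled walk
\[
M_{j,i}\coloneqq(X_{s_{j,i}}-X_{s_{j,0}})/r_j,\qquad0\le i\le K,
\]
has increments of Euclidean norm at most $2$, and is a function of $(T,\rho,I_{>j})$. By subadditivity,
\begin{equation}\label{eq:ext}
\ext X[s_j,s_0+r_0]\le r_0+2K\sum_{k<j}r_k\le5Kr_{j-1},\qquad1\le j\le L .
\end{equation}
Taking $j=L$ and using \eqref{eq:far}, we get $\bP(s_0+r_0>h)\to0$.

We use a graft of type \ref{G1}, with $t_*\coloneqq s_0$ and with $z$ uniform in $U=\tilde T$. For each $j$ and each $i<I_j$, we put in $\Pi$ the time $s_{j,i+1}$, and $2d$ times at which the coordinates of $X$ attain their extremes on $[s_{j,i},s_{j,i+1}]$. Let $G$ be the event that $s_0+r_0\le h$ and that all times in $\Pi$ are safe for both values of $\sigma$. By Lemma~\ref{lem:graft}(d), $\bP(G)\to1$.

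Let $X'$ be the trace of the path from $0$ to $z'$ in $T'$, continued along the ray of direction $\sigma e_1$. Define $\tau',s',M'$ from $X'$, with the same $\rho$ and $I$. The positions so defined are not affected by repetitions in $X'$. On $G$,
\begin{equation}\label{eq:same}
X'_{s'_{j,i}}=X_{s_{j,i}}\qquad\text{for all }j\text{ and all }i\le I_j .
\end{equation}
Indeed, the reduction of a step $X[s_{j,i},s_{j,i+1}]$ with $i<I_j$ keeps its endpoints and its bounding box, and adds no cell. So its extent still reaches $\rho_{j,i}$ for the first time at its last point.

\subsubsection{The new tree hides the code}

Let $\cF\coloneqq(T',z',\sigma,\rho)$. On $G$, by \eqref{eq:same}, the cell $p$ is within distance $r_0$ of $X'_{s'_0}$, which is a function of $(\cF,I)$. So $H(p\mid\cF,I)=o(\log n)$ by \eqref{eq:fano}. With Lemma~\ref{lem:graft}(a) we get
\begin{align*}
H(D_v,v,I\mid\rho)+H(\tilde T,z)&\le H(T',z',\sigma)+H(I\mid\cF)+o(\log n)\\
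&\le H([T'])+2\log n+H(I\mid\cF)+o(\log n).
\end{align*}
Here $H(\tilde T,z)=H([T])+2\log n+O(1)$. Subtract $\bE|T'|\log\lambda$, and apply Lemma~\ref{lem:cut} and \eqref{eq:opt}. This gives
\begin{equation}\label{eq:hidden}
H(I\mid\cF)\ge L\log K-(2\gep+o(1))\log n .
\end{equation}

For $3\le j<L$, let $\delta_j$ be the expected total variation distance between the uniform law and the law of $(I_j,I_{j-1},I_{j-2})$ given $(\cF,I_{>j})$. Pinsker's inequality and the chain rule give $2\sum_j\delta_j^2\le3(L\log K-H(I\mid\cF))$. By \eqref{eq:hidden} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:delta}
\frac1L\sum_{j=3}^{L-1}\delta_j\le C_A\sqrt\gep+o(1).
\end{equation}

\subsubsection{There is no drift at the graft}

Fix $3\le j<L$ and $i<K$, and let
\[
G_{j,i}\coloneqq G\cap\{(I_j,I_{j-1},I_{j-2})=(i,0,0)\}.
\]
Let $\bE_*$ denote the average over $\sigma$ and $\rho_{j,i}$ only. The event $G_{j,i}$ depends on neither of these variables, and on this event $X'$ does not depend on $\rho_{j,i}$. We claim that
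\begin{equation}\label{eq:drift}
\big|\bE_*[M'_{j,i+1}-M'_{j,i}]\big|\le25/A\qquad\text{on }G_{j,i}.
\end{equation}

Let $\theta'$ be the time at which $X'$ starts its part $p+\sigma W$, and let $s\coloneqq s'_j\le\theta'$. Since $s_j=s_{j-2}$, \eqref{eq:ext} gives
\[
a\coloneqq\ext X'[s,\theta']\le5Kr_{j-3}\le5r_j/A .
\]
Take an integer $r\in(r_j+a,2r_j]$ and let $t\coloneqq\tau'(s,r)$. Then $t>\theta'$. The bounding box of $X'[s,\cdot]$ grows at time $t$, hence so does that of $X'[\theta',\cdot]$. Also $\ext X'[\theta',t]\in[r-a,r]$. Thus $t=\tau'(\theta',r')$ for some $r'\in(r_j,2r_j]$.

For fixed $X'$, the times $\tau'(s,\rho_{j,i})$ and $\tau'(\theta',\rho_{j,i})$ are therefore uniform on two sets of size $r_j$ with at least $r_j-a$ common elements. At all these times $X'$ is within distance $2r_j$ of $p$. By the symmetry in $\sigma$ from Lemma~\ref{lem:graft}(b),
\[
\bE_*\big[X'_{\tau'(\theta',\rho_{j,i})}-p\big]=0 .
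\]
Replacing $\theta'$ by $s$ in $\tau'$ changes the average over $\rho_{j,i}$ by at most $4a$, and $|p-X'_s|\le a$. This proves \eqref{eq:drift}.

\subsubsection{Most scales are at most diffusive}

Let $(\hat M_i)$ be the walk $(M'_{j,i})_i$ stopped when its norm first reaches or exceeds $A/(8d)$. Set $\psi_i\coloneqq\hat M_i\cdot(\hat M_{i+1}-\hat M_i)$. Then $|\psi_i|\le A$, and $\psi_i$ is a function of $(\cF,I_{>j})$.

On $G_{j,i}$, by \eqref{eq:same}, the walk up to step $i$ depends on neither $\sigma$ nor $\rho_{j,i}$. So \eqref{eq:drift} gives $\bE[\psi_i\ind_{G_{j,i}}]\le2K^{-3}$. By the definition of $\delta_j$,
\[
K^{-3}\,\bE[\psi_i]\le\bE[\psi_i\ind_{G_{j,i}}]+A\,\bP(G^c)+2A\delta_j .
\]
Since $|\hat M_{i+1}|^2-|\hat M_i|^2\le4+2\psi_i$, summing over $i$ gives
\[
\bE|\hat M_{K-1}|^2\le8K+C_A\delta_j+o(1).
\]

Let $E_j\coloneqq\{\max_{i<K}|M_{j,i}|\ge A/(8d)\}$, and let $E'_j$ be the same event for $M'$. Markov's inequality gives $\bP(E_j')\le C_dA^{-\alpha}+C_A\delta_j+o(1)$. The two events agree on $G\cap\{I_j=K-1\}$, and $E_j$ is independent of $I_j$. Hence $\bP(E_j)/K\le\bP(E'_j)/K+\delta_j+o(1)$, and so
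\begin{equation}\label{eq:Ej}
\bP(E_j)\le C_dA^{-\alpha}+C_A\delta_j+o(1),\qquad3\le j<L .
\end{equation}

\subsubsection{Conclusion of the proof}

Let $4\le j<L$. On $G\setminus E_{j-1}$, using \eqref{eq:ext},
\[
\ext X[s_j,\theta]\le2d\Big(\frac A{8d}+2\Big)r_{j-1}+5Kr_{j-2}\le r_j ,
\]
provided $A$ is large in terms of $d$ and $\alpha$. Then $s_{j,I_j}\le\theta<s_{j,I_j+1}$, so $I_j$ can be read from $(T,\rho,\theta,I_{>j})$. Given $T$, the time $\theta$ takes at most $h+1$ values. The chain rule and \eqref{eq:fano} give
\[
L\log K=H(I\mid T,\rho)\le\bE\log(h+1)+L\log2+\Big(4+\sum_{j=4}^{L-1}\bP(E_{j-1}\cup G^c)\Big)\log K .
\]
By \eqref{eq:delta} and \eqref{eq:Ej},
\[
\liminf_n\frac{\bE\log(h+1)}{\log n}\ge\Big(\frac2d-\alpha\Big)\frac{\log K}{\log A}\Big(1-\frac{\log2}{\log K}-C_dA^{-\alpha}-C_A\sqrt\gep\Big).
\]
Choose $\alpha$ small, then $A$ large, then $\gep$ small. The right-hand side then exceeds $\frac4d-\kappa$.\qed

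\section{Surgery on trees: proof of Lemmas~\ref{lem:cut} and~\ref{lem:graft}}\label{sec:surgery}

\subsection{Proof of Lemma~\ref{lem:cut}}

Let $U_v$ be the subtree formed by $v$ and by the vertices outside $D_v$. Then $|D_v|+|U_v|=|T|+1$. Since $x_*$ is a centroid, $|U_v|\ge|T|/2$. Conditions \ref{A2} and \ref{A3} pass to subsets, so $U_v$ is admissible.

The tree $T$ is determined by $D_v$, $v$, $[U_v]$ and the position of $v$ in $U_v$. Hence
\[
H(T)+H(I\mid T,\rho)=H(T,I\mid\rho)\le H(D_v,v,I\mid\rho)+H([U_v])+\log(Cn).
\]
Subtract $\bE|T|\log\lambda$, and use \eqref{eq:root} and \eqref{eq:opt} for $U_v$.\qed

\subsection{Proof of Lemma~\ref{lem:graft}}

\subsubsection{Placing the second tree}

Follow a fixed shortest lattice path from $0$ to $\zeta$ until it first meets $U+\zeta$. Let $U^\circ$ be the union of this path and $U+\zeta$. It is a tree rooted at $0$, with at most $d\ell$ added vertices.

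Let $g(x)\coloneqq\bP(x\in U^\circ)$. For $V\in\cV$, the function $\bE[V(\cdot+\zeta)]$ is in $\cV$. It is bounded by $|B_\ell|^{-1/2}\le(\log n)^{-3/4}$, so it is in $\cV_n$. Since the root of $\tilde T$ is uniform, \ref{A1} and \ref{A3} give $\bE[V(U^\circ)]\le o(\sqrt{\log n})+\sqrt{d\ell}$, uniformly in $V$. Thus
\begin{equation}\label{eq:g}
\|g\|_2=o(\sqrt{\log n}).
\end{equation}

Let $\mathbf e\coloneqq e_1+\dots+e_d$. Define $U^*\coloneqq2p+U^\circ$ if $\sigma=1$, and $U^*\coloneqq2p+\mathbf e-U^\circ$ if $\sigma=-1$. In both cases the map sends the cell $q$ to the cell $p+\sigma q$. We root $U^*$ at the image of $0$, and we call $z^*$ the image of $z+\zeta$.

A \emph{contact cell} is a cell that meets both $D$ and $U^*$. In particular $p$ is a contact cell. Define
\[
\cZ\coloneqq\Big(\overline{U^*}\cap\big(\bar D\cup(2p-\bar D)\big)\Big)+B_1 .
\]
This set contains the contact cells and all their neighbours. It has the form $p+\sigma\cZ_0$, where $\cZ_0$ does not depend on $\sigma$. Since $U^\circ$ is independent of $(D,v)$, \ref{A2} and \eqref{eq:g} give
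\begin{equation}\label{eq:Z}
\bE|\cZ|\le C\sum_{\pm}\bE\Big[\sup_wg(\pm T+w)\Big]\le C\|g\|_2\sqrt{\log n}=o(\log n).
\end{equation}

\subsubsection{Making the trees disjoint}

In each cell $q\in\cZ$ that meets $D$, we replace $D$ by a \emph{block}. If $q$ is a contact cell, the block is $2q+\{0,e_1,\dots,e_d\}$. Otherwise it is the whole cell. We do the same for $U^*$, using $2q+\mathbf e-\{0,e_1,\dots,e_d\}$ in contact cells.

Each block is connected, and we fix a spanning tree of it. Two blocks of the same tree in adjacent cells are joined by a lattice edge. The two blocks in a contact cell are disjoint, because $d\ge3$.

Root $D$ at $0$. Order its vertices so that parents come before their children, and so that the path from $0$ to $y$ comes first. The tree $D'$ consists of the blocks of $D$, the vertices of $D$ outside the cells of $\cZ$, and the following edges.
\begin{itemize}
\item Each vertex outside the cells of $\cZ$ keeps the edge to its parent. That parent is still present, because it is not in a contact cell.
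\item For each block outside the cell of the root, let $x$ be the first vertex of $D$ in its cell. The parent of $x$ lies in an adjacent cell. If that cell is in $\cZ$, join the two blocks by an edge. If not, the cell of $x$ is not a contact cell, so $x$ is still present, and we keep the edge from $x$ to its parent.
\end{itemize}
Give each block the rank of the first vertex of $D$ in its cell. Then every vertex or block, except that of the root, has been joined to exactly one earlier vertex or block. So $D'$ is a tree. It contains $0$ and meets the same cells as $D$. Outside the cells of $\cZ$ it has the same vertices as $D$, and the same edges between them.

Construct $U'$ from $U^*$ in the same way, putting first the path from the root to $z^*$. The trees $D'$ and $U'$ are disjoint. Let $T'$ be their union together with the \emph{link}
\[
2p+e_1,\quad2p+e_1+e_2,\quad\dots,\quad2p+\mathbf e-e_d .
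\]
This path joins the two blocks in the cell $p$, and its interior vertices lie in neither block. So $T'$ is a lattice tree. Set $y'\coloneqq2\bar y$ if $\bar y\in\cZ$, and $y'\coloneqq y$ otherwise. Set $z'\coloneqq2\overline{z^*}+\mathbf e$ if $\overline{z^*}\in\cZ$, and $z'\coloneqq z^*$ otherwise.

\subsubsection{Proof of (b) and (c)}

Call \emph{image} of a vertex of $D$ its block if its cell is in $\cZ$, and the vertex itself otherwise. By our choice of order, going from the image of $\gamma_\theta$ to the root of $D'$ reproduces the procedure that defines the $\cZ$-reduction. The same holds in $U'$. This gives (b), where $W$ is the $\cZ_0$-reduction of the path from $0$ to $z+\zeta$ in $U^\circ$.

In case \ref{G2}, let $t\le\theta$ be safe. The paths to $0$ from $y'$ and from $z'$ both reach the image of $\gamma_t$, and they have merged by the time they leave it or end. They merge inside $D'$, since $y'\in D'$. So the branch point lies in the image of $\gamma_s$ for some $s\in[t,\theta]$. This is (c).

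\subsubsection{Proof of (a)}

We have $\big||T'|-|D|-|U|\big|\le C|\cZ|+d\ell$, whose expectation is $o(\log n)$ by \eqref{eq:Z}.

Given $T'$ and $p$, removing the link recovers $D'$ and $U'$. This determines $\bar D$, $\overline{U^*}$ and hence $\cZ$. There are then at most $C^{|\cZ|}$ possibilities for $(D,U^*)$. Given also $y'$ and $z'$, there are at most $C$ possibilities for $(v,y,z^*)$. Finally, $\sigma$, $\zeta$ and the length of the added path take at most $C\ell^{d+1}$ values, and with them we recover $(U,z)$. The conditional entropy in (a) is thus at most $C\,\bE|\cZ|+C\log\ell=o(\log n)$.

It remains to check admissibility. The tree $T'$ meets the same cells as $D\cup U^*$, and either $D=T$ or $U=\tilde T$. This gives \ref{A1}. Also $T'\subset(D\cup U^*)+B_1$, and the sets $\cV$, $\cV_n$ are invariant under translations and under $x\mapsto-x$. So it suffices to check \ref{A2} and \ref{A3} for the set $D\cup U^*$.

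Condition \ref{A2} follows from that for $T$ and $\tilde T$, since the added path contributes at most $\sqrt{d\ell}$. In \ref{A3} there are three kinds of pairs.
\begin{itemize}
\item Pairs inside $D$, or inside the copy of $U$, contribute $o(n\sqrt{\log n})$, by \ref{A3} for $T$.
\item Pairs with a point on the added path contribute at most $C\ell\sqrt n$.
\item Given $(D,v,\sigma)$, for each $x\in D$ the conditional expectation of $V(\pm(U^*-x))$ is at most $\|g\|_2$. So mixed pairs contribute at most $Cn\|g\|_2=o(n\sqrt{\log n})$.
\end{itemize}

\subsubsection{Proof of (d)}

Call a tree \emph{$m$-tangled} if it contains a path $(\pi_0,\dots,\pi_k)$ such that, for some $t$, more than $m$ of the vertices $\pi_s$ with $s\ge t$ lie within $\ell^1$-distance $d$ of $\{\pi_0,\dots,\pi_{t-1}\}$. The next estimate is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:tangle}
Let $M\ge2$ and $m\ge1$. The set $\mathcal B$ of classes of $m$-tangled trees with at most $M$ vertices satisfies $w(\mathcal B)\le M^Ce^{-cm}$.
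\end{lemma}

Take $m\coloneqq(\log n)^2$. Since $\Phi(T)\ge(\phi-1)\log n$, Lemma~\ref{lem:tangle} and \eqref{eq:gibbs} show that $T$ is $m$-tangled with probability $O(1/\log n)$.

Condition on $(T,t_*,\Pi,\gamma^+)$, and assume that $T$ is not $m$-tangled and that $t_*+r_0\le h$. Call a cell \emph{dangerous} if, for some $t\in\Pi$, the path $\gamma^+$ visits it both at a time $<t$ and at a time $\ge t$. There are at most $m|\Pi|\le C(\log n)^3$ dangerous cells.

If a cell $q$ belongs to $\cZ$ for some value of $\sigma$, then $U^\circ$ meets one of the two boxes $\pm(2q-v)+B_C$. The vertex $v$ is uniform on a set of $r_0$ distinct vertices and is independent of $U^\circ$. By the Cauchy--Schwarz inequality, this event has probability at most $C\|g\|_2r_0^{-1/2}\le C(\log n)^{-7/2}$. A union bound shows that, with probability $1-o(1)$, no dangerous cell belongs to $\cZ$ for either value of $\sigma$. Then all times in $\Pi$ are safe.\qed

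\appendix

\section{Tangled trees are rare: proof of Lemma~\ref{lem:tangle}}\label{app}

We may assume that $m\le M$, since otherwise $\mathcal B$ is empty. We may also assume that $m$ is large, since $w(\mathcal B)\le M$. Distances below are $\ell^1$-distances.

For each class in $\mathcal B$, fix a path $\pi$ and a time $t$ as in the definition, and translate so that $\pi_0=0$. Let $P\coloneqq\pi[0,t-1]$ and $P'\coloneqq\pi[t,k]$. Choose $m'\coloneqq\lceil cm\rceil$ vertices of $P'$ that are within distance $d$ of $P$, at distance more than $2d$ from each other, and at distance more than $d$ from $\pi_k$. From each of them fix a shortest lattice path to $P$, called a \emph{bridge}. The bridges are disjoint and avoid $\pi_k$.

Delete the edge $\pi_{t-1}\pi_t$, and root the two resulting trees at $\pi_0$ and $\pi_k$. Give each non-root vertex an arrow pointing to its parent. To \emph{switch} a bridge, add its missing vertices, and point the arrow of each of its vertices, except the last, to the next vertex of the bridge.

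Switch any $j$ bridges. Starting from any vertex, the arrows follow their old route until they reach a root or meet a switched bridge. In the second case they lead to $P$, and then along $P$ to $\pi_0$. So the result is again a pair of disjoint lattice trees, rooted at $\pi_0$ and $\pi_k$, with at most $dj$ added vertices. We record this pair together with the vertices $\pi_0,\pi_{t-1},\pi_t,\pi_k$.

Each record comes from at most $C^j$ choices of a tree and of $j$ bridges. Indeed, the record determines the arrows and the path $P$. If $j\ge1$, the arrows from $\pi_t$ follow $P'$ until they meet a switched bridge, and they first reach $P$ at the end of that bridge. This locates one switched bridge. There are at most $C$ possibilities for that bridge and for the previous state of its vertices. Undoing the switch leaves $j-1$ switched bridges, and we iterate.

Give each record the weight $\lambda^{-N}$, where $N$ is its total number of vertices. Both trees have at most $CM$ vertices and lie in $B_{CM}$. By \eqref{eq:lambda}, the total weight of all records is at most $M^C$. Therefore
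\[
w(\mathcal B)\binom{m'}{j}\lambda^{-dj}\le C^jM^C .
\]
Take $j\coloneqq\lfloor m'/(eC\lambda^d)\rfloor$ and use $\binom{m'}j\ge(m'/j)^j$. This gives $w(\mathcal B)\le e^{-j}M^C$.\qed

\end{document}
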